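\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}\newcommand{\sphere}{\mathbb S}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Flag}{\mathrm{Flag}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\lh}{\mathcal F_{1,n-1}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
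\title{On Fibered Flag Structures for Anosov Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq5$ and let $\rho:\pi_1S\to\SL(n,\R)$ be any Borel Anosov representation of a closed surface group. We prove that its line-hyperplane manifold, lifted to the Stiefel manifold, is a smooth fiber bundle over $S$. We do not assume that $\rho$ deforms to a Fuchsian representation. We prove the corresponding theorem for all projective Anosov representations in the full flag manifold, and for all Anosov representations into a semisimple group when the balanced ideal satisfies a combinatorial condition. The fiber is the binding of an open book whose page is homotopy equivalent to a union of Schubert varieties. We also compute the mod $2$ homology of every Kapovich-Leeb-Porti domain of every Anosov surface group representation. The fibration theorems rest on showing that transversality prevents the limit set from being wild.
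\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed oriented surface $S$ of genus at least two, and write $\Gamma=\pi_1S$. A quasi-Fuchsian representation of $\Gamma$ preserves a Jordan curve in the Riemann sphere, and the quotient of the complement is two copies of $S$. \emph{Anosov representations} $\rho:\Gamma\to G$ extend this picture to any semisimple Lie group. Guichard-Wienhard \cite{GW12} and Kapovich-Leeb-Porti \cite{KLP18} associate to $\rho$ open sets $\Omega$ in flag manifolds $X$ of $G$, with closed quotients $M=\Gamma\backslash\Omega$ that carry $(G,X)$-structures. The complement $\Lambda=X\setminus\Omega$ is a circle of disjoint translates of a \emph{thickening} $T$, a union of Schubert cells specified by a \emph{balanced ideal} $I$ in the Weyl group $W$. The construction does not tell us which manifold $M$ is.

One expects a fiber bundle over $S$. This was conjectured for higher Teichm\"uller spaces \cite[Conjecture 13]{Wie18} and for generalized quasi-Fuchsian representations \cite[Conjecture 1.1]{DS20}. It is known when $\rho$ deforms, through Anosov representations, to one that factors through $\SL(2,\R)$ \cite{AMTW25,Dav25}. The fiber has since been studied in several families. Most recently, Evans and Tamburelli \cite{ET26} treated Hitchin representations acting on the manifold $\lh$ of line-hyperplane pairs in $\R^n$, after lifting to the Stiefel manifold $V_2(\R^n)$.

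A general Anosov representation has no such symmetric model, and $M$ need not fiber. Gromov, Lawson and Thurston \cite{GLT88} found convex cocompact surface groups in $\SO(4,1)$ whose limit set is a wild knot in $\sphere^3$. For these, $\pi_1\Omega$ is infinitely generated. In \cite{AMTW25}, such examples are taken to suggest that the topology of $M$ has no systematic description. We show that for large families of domains in higher rank, this wildness never occurs and the fibration theorem holds for \emph{every} Anosov representation.

\subsection{Main Results}
As in \cite{ET26}, we work in the universal cover $\hat X$ of $X$, and we assume that this cover is finite. A hat denotes the preimage of a subset of $X$. When the action of $\Gamma$ lifts to $\hat X$, we write $\hat M=\Gamma\backslash\hat\Omega$, a finite cover of $M$. The action always lifts after passing to a finite cover of $S$.

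Guichard and Wienhard defined two mutually dual domains for $\SL(n,\R)$. A Borel Anosov representation has a limit map $\xi=(\xi^1,\dots,\xi^{n-1})$ into the full flag manifold $\Flag(\R^n)$, and a domain in $\lh$ with complement
\begin{equation}\label{eq:LH}
\Lambda=\{(\ell,H)\mid \ell\subseteq\xi^k(x)\subseteq H\text{ for some }k\text{ and some }x\in\partial\Gamma\}.
\end{equation}
A projective Anosov representation has a limit map $(\xi^1,\xi^{n-1})$ into $\lh$, and a domain in $\Flag(\R^n)$ with complement
\begin{equation}\label{eq:Full}
\Lambda=\{V^\bullet\mid \xi^1(x)\subseteq V^k\subseteq\xi^{n-1}(x)\text{ for some }k\text{ and some }x\in\partial\Gamma\}.
\end{equation}

\begin{mainthm}\label{thm:A}
Let $n\geq5$ and let $\rho:\Gamma\to\SL(n,\R)$ be a representation.
\begin{enumerate}
\item If $\rho$ is Borel Anosov and $\Omega\subset\lh$ is given by \eqref{eq:LH}, then $\hat\Omega\subset V_2(\R^n)$ is simply connected and $\hat M$ is a smooth fiber bundle over $S$.
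\item If $\rho$ is projective Anosov and $\Omega\subset\Flag(\R^n)$ is given by \eqref{eq:Full}, then $\hat\Omega$ is simply connected. After replacing $S$ by a double cover if the action does not lift, $\hat M$ is a smooth fiber bundle over $S$.
\end{enumerate}
\end{mainthm}

Every Anosov representation becomes projective Anosov in a suitable linear representation of $G$ \cite{GW12}. Hence (ii) produces a fibered flag structure from any Anosov surface group. It applies with $n=5$ to the wild groups of \cite{GLT88}. Part (i) applies, for instance, to the non-Hitchin representations of \cite{YZ26} with $n\geq5$.

For other groups we need a condition on the ideal. Let $w_0\in W$ be the longest element. Call $u\in W$ \emph{slim} if $w_0u\not\leq u$ in the Bruhat order. Every element of a balanced ideal is slim. Call $u$ \emph{extremal} if it is slim, but $us$ is not slim for any simple reflection $s$ with $us>u$. Extremal elements are scarce, since they all come from Grassmannians (Lemma \ref{lem:extremal}).

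\begin{mainthm}\label{thm:B}
Let $G$ be a connected semisimple Lie group with finite center, and let $X$ be a flag manifold of $G$ with $\dim X\geq7$ and $\pi_1X$ finite. Let $\rho:\Gamma\to G$ be any Anosov representation, and let $\Omega\subset X$ be its domain for a balanced ideal $I$. Suppose that $I$ contains no extremal element and that $T$ has codimension at least four.

Then $\hat\Omega$ is simply connected. If the action of $\Gamma$ lifts to $\hat X$, then $\hat M$ is a smooth fiber bundle over $S$.
\end{mainthm}

Complex flag manifolds are simply connected, so for complex groups the conclusion concerns $M$ itself. Here is one family of examples.

\begin{maincor}\label{cor:C}
Let $n\geq10$ and let $I\subset S_n$ be a balanced ideal whose elements have length at most $\frac12\binom n2$. For every Borel Anosov representation $\rho:\Gamma\to\SL(n,\C)$, the quotient $M$ of the associated domain in $\Flag(\C^n)$ is a smooth fiber bundle over $S$.
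\end{maincor}

Next, we describe the fiber.

\begin{mainthm}\label{thm:D}
In Theorems \ref{thm:A} and \ref{thm:B}, the fiber $F$ is simply connected, and its diffeomorphism type is independent of the fibration. The manifold $\hat X$ has an open book decomposition with binding $F$ and with page $P$ homotopy equivalent to $\hat T$. In particular, $F=\partial P$. Moreover:
\begin{enumerate}
\item If $2\dim T\leq\dim X-2$, the diffeomorphism type of $F$ is independent of $\rho$.
\item In Theorem \ref{thm:A}(i), $P$ is a parallelizable manifold obtained from $\D^{2n-4}$ by attaching $2n-1$ handles of index $n-2$, and
\[ b_{n-3}(F)=2n-1-\nu, \]
where $\nu$ is the number of non-orientable line bundles $\xi^k/\xi^{k-1}$, $1\leq k\leq n$, over $\partial\Gamma$.
\end{enumerate}
\end{mainthm}

Part (i) applies to Corollary \ref{cor:C} when $\binom n2$ is odd. For Hitchin representations, $\nu=0$ when $n$ is odd and $\nu=n$ when $n$ is even. Part (ii) then gives the Betti numbers $2n-1$ and $n-1$ found in \cite{ET26}.

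Our last result requires no cover and no hypothesis on the ideal. For complex groups, Dumas and Sanders \cite{DS20} expressed the homology of $\Omega$ in terms of $I$. For real groups the homology also depends on $\rho$, and it is remarked in \cite{ET26} that their result has no real analogue. We show that, modulo $2$, the only missing datum is the homology class of the limit curve.

Let $\bar I$ be the set of Schubert cells of $X$ that lie in $T$, and let $t_j$ be the number of these of dimension $j$. The limit curve has a class $\sum_s a_s[\sphere_s]$ in the mod $2$ homology of its flag manifold, where the $\sphere_s$ are the Schubert circles, indexed by certain simple reflections. Define a $\Z_2$-linear map on the span of $\bar I$ by
\begin{equation}\label{eq:nabla}
\nabla w=\sum_{s\,:\,sw\notin\bar I}a_s\,sw ,
\end{equation}
and let $r_j$ be its rank on the span of the $j$-dimensional cells.

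\begin{mainthm}\label{thm:E}
Let $\rho:\Gamma\to G$ be any Anosov representation, and let $\Omega\subset X$ be its domain for any balanced ideal. With $N=\dim X$,
\[ \dim H_j(\Omega,\Z_2)=t_j+t_{N-2-j}-r_{N-2-j}-r_{N-1-j}. \]
\end{mainthm}

\subsection{Techniques and Further Discussion}
The proofs of Theorems \ref{thm:A} and \ref{thm:B} have two steps. The first, which contains the main new idea, is that $\hat\Omega$ is simply connected. The set $\Lambda$ has topological codimension at least three, but this alone is not enough. Antoine's necklace is a Cantor set in $\sphere^3$ whose complement is not simply connected. We also have no useful bound on the Hausdorff dimension of $\Lambda$.

Instead, we cover $\Lambda$ by pieces that are graphs of continuous functions. Disks can be pushed off such graphs, by an argument going back to Klee \cite{Kle55}; see \cite{DV09}. For a non-extremal cell, transversality forces the corresponding piece to meet each fiber of a projection between flag manifolds at most once. This is the Graph Lemma \ref{lem:graph}. The two Guichard-Wienhard ideals do contain extremal elements. For these we use that a nowhere zero real function on a connected set has constant sign. This makes the parameter $x\in\partial\Gamma$ monotone along certain lines, and after a topological change of coordinates the piece is again a graph.

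The second step is surgery. Duality shows that $H_*(\hat\Omega)$ is finitely generated. We then cut $\hat M$ along a curve and a system of arcs in $S$, and build the fibration piece by piece with theorems of Cappell, Browder-Levine, Smale and Cerf.

\subsubsection{Limits of the method}
When $\pi_1X\neq1$, we prove that $\hat M$ fibers, but not that $M$ does. Downstairs, the second step meets Whitehead torsion and pseudo-isotopy obstructions that we have not computed. We also do not know whether $\hat\Omega$ is simply connected for every ideal whose thickening has codimension at least four. This includes the corresponding question for limit circles of convex cocompact groups in $\sphere^m$, $m\geq4$.

\subsection{Related Work}
The fibration in \cite{AMTW25} comes from a proper action of a rank one subgroup. Those in \cite{Dav25} and \cite{CTT19} come from equivariant surfaces with controlled geometry. These methods apply in all dimensions, need no cover, and identify the structure group, but they require a special representation. Apart from the existence of the domain, we use only that the limit map is continuous and transverse.

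Fibers have been identified in particular cases in \cite{CTT19,ADL24,AMTW25,Har26}. Hart \cite{Har26} also announces work relating the fiber to the thickening for representations that factor through $\SL(2,\R)$. The use of duality to compute $H_*(\Omega)$ follows \cite{GW12,DS20}. For Hitchin representations, the operator \eqref{eq:nabla} is a mod $2$ relative of the weak order operator of \cite{HPSW20}.

Theorem \ref{thm:surgery} below combines classical results and will not surprise topologists. For approximate fibrations and block bundles over other aspherical manifolds, see \cite{FLS18,QS25}.

\subsection{Organization}
\begin{itemize}
\item In \S\ref{sec:prelim}, we recall the domains and fix notation.
\item In \S\ref{sec:limit}, we show that disks can be pushed off $\Lambda$.
\item In \S\ref{sec:fibering}, we build the fibration and prove Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:C}.
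\item In \S\ref{sec:fiber}, we construct the open book and prove Theorem \ref{thm:E}.
\item In \S\ref{sec:special}, we specialize to line-hyperplane structures and finish Theorem \ref{thm:D}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the construction of $\Omega$ and record some elementary properties of its complement.

\subsection{Flag Manifolds}
Let $G$ be a connected non-compact semisimple Lie group with finite center. Fix a minimal parabolic subgroup $B$. Let $W$ be the restricted Weyl group and $\Delta$ its set of simple reflections. For a non-empty subset $\Theta\subseteq\Delta$, let $W_\Theta$ be the subgroup generated by $\Delta\setminus\Theta$, and put $P_\Theta=BW_\Theta B$. For $s\in\Delta$, put $Q_s=B\cup BsB$. The projection
\[ \pi_s:G/B\longrightarrow G/Q_s \]
is a fiber bundle whose fiber $Q_s/B$ is a sphere of dimension $m_s\geq1$.

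Let $X=G/P_\eta$ have dimension $N$. The $B$-orbits $C_w$, for $w\in W/W_\eta$, form a CW decomposition of $X$. Its boundary maps vanish modulo $2$, and its closure order is the Bruhat order \cite{DKV83,Wig98}. We have
\begin{equation}\label{eq:dual}
\dim C_w+\dim C_{w_0w}=N.
\end{equation}
In $G/B$ we write $X_u=\overline{C_u}$. The translate $w_0X_v$ meets $X_u$ exactly when $w_0v\leq u$. Therefore
\begin{equation}\label{eq:slim}
u\text{ is slim}\iff X_u\cap w_0X_u=\emptyset.
\end{equation}

\subsection{The Domains}
Assume $w_0\Theta w_0=\Theta$. Two points of $G/P_\Theta$ are \emph{transverse} if the pair is a $G$-translate of $(P_\Theta,w_0P_\Theta)$. A $\Theta$-Anosov representation has a continuous equivariant \emph{limit map} $\xi:\partial\Gamma\to G/P_\Theta$ that sends distinct points of the circle $\partial\Gamma$ to transverse points. If $A$ is a $P_\Theta$-invariant subset of a flag manifold and $f=gP_\Theta$, we write $A(f)=gA$.

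A \emph{balanced ideal} is a subset $I\subset W$ that is downward closed in the Bruhat order and satisfies $w_0I=W\setminus I$. We always assume $W_\Theta IW_\eta=I$. Put
\[ \bar I=I/W_\eta,\qquad T=\bigcup_{w\in\bar I}C_w,\qquad \Lambda=\bigcup_{x\in\partial\Gamma}T(\xi(x)),\qquad \Omega=X\setminus\Lambda, \]
and let $c=N-\dim T$.

\begin{theorem}[\cite{KLP18}]\label{thm:KLP}
The sets $T(\xi(x))$ are pairwise disjoint. The action of $\Gamma$ on $\Omega$ is properly discontinuous and cocompact.
\end{theorem}

As $\Gamma$ is torsion-free, the action is free. The sets \eqref{eq:LH} and \eqref{eq:Full} come from the ideals $\{u\mid u(1)<u(n)\}$ and $\{u\mid u^{-1}(1)<u^{-1}(n)\}$ of $S_n$. In both cases $c=n-1$.

\begin{lemma}[The Limit Set as a Bundle]\label{lem:bundle}
The set $\Lambda$ is a fiber bundle over $\partial\Gamma$ with fiber $T$. It is a neighborhood retract in $X$ of dimension at most $N-c+1$. If $\pi_1X$ is finite, the same holds for $\hat\Lambda$, with fiber $\hat T$, and $\hat T$ is simply connected when $c\geq3$.
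\end{lemma}

\begin{proof}
The set $\{(x,a)\mid a\in T(\xi(x))\}$ is the pullback by $\xi$ of a homogeneous bundle with fiber $T$. It is compact and maps bijectively onto $\Lambda$, hence homeomorphically. So $\Lambda$ is compact and locally contractible, and therefore a neighborhood retract. The same argument applies upstairs.

If $w\notin\bar I$, then $w_0w\in\bar I$, and \eqref{eq:dual} gives $\dim C_w\geq c$. Thus $T$ contains the $(c-1)$-skeleton of $X$. For $c\geq3$ we get $\pi_1T\cong\pi_1X$.
\end{proof}

\begin{lemma}[Lifting the Action]\label{lem:lift}
If $\pi_1X$ is finite, the action of a finite index subgroup of $\Gamma$ lifts to $\hat X$. For $G=\SL(n,\R)$ with $n\geq3$, index two suffices.
\end{lemma}

\begin{proof}
The universal cover of $G$ acts on $\hat X$, and its central subgroup $\pi_1G$ acts through a finite abelian group $Z$. The obstruction to lifting lies in $H^2(S,Z)\cong Z$. It vanishes on any cover of $S$ whose degree is divisible by $|Z|$. For $\SL(n,\R)$ we have $|Z|\leq2$.
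\end{proof}

For $X=\lh$ and $n\geq4$, the group $\SL(n,\R)$ itself acts on $\hat X=V_2(\R^n)$. To see this, regard a point of $V_2(\R^n)$ as an oriented line in a co-oriented hyperplane.

\section{Geometry of the Limit Set}\label{sec:limit}

We now prove that $\hat\Omega$ is simply connected in the situations of Theorems \ref{thm:A} and \ref{thm:B}. We first collect the general topology that we need. We then treat the non-extremal cells, and finally the extremal cells of the Guichard-Wienhard ideals.

\subsection{Negligible Sets}
Let $Y$ be a closed manifold or a Euclidean space.

\begin{definition}
A subset $A\subset Y$ is \textbf{negligible} if every continuous map $\D^2\to Y$ is a uniform limit of continuous maps that miss $A$.
\end{definition}

\begin{lemma}[Basic Properties]\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Any subset of a countable union of compact negligible sets is negligible.
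\item Let $Y'\to Y$ be a smooth fiber bundle of closed manifolds. A subset of $Y$ is negligible if and only if its preimage is.
\item Let $\varphi$ be a homeomorphism from an open set $U\subset Y$ onto an open subset of $\R^N$. If $A\subset U$ is compact and $\varphi(A)$ is negligible in $\R^N$, then $A$ is negligible in $Y$.
\item If $Y$ is simply connected and $A$ is compact and negligible, then $Y\setminus A$ is non-empty, connected and simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The maps that miss a compact set form an open subset of $C(\D^2,Y)$. Apply Baire's theorem.

(ii) Every map of a disk into $Y$ lifts to $Y'$. Nearby maps into $Y$ are joined by a short homotopy, which lifts to a short homotopy by means of a connection.

(iii) Given $f:\D^2\to Y$, choose a cutoff function $\chi$ that is supported in $f^{-1}(U)$ and equals $1$ near $f^{-1}(A)$. Extend $\varphi f$ from the support of $\chi$ to a map $\tilde f:\D^2\to\R^N$. Approximate $\tilde f$ by a map $g$ that misses $\varphi(A)$, and replace $\varphi f$ by $\varphi f+\chi(g-\tilde f)$. On the set $\{\chi<1\}$, the map $f$ stays at a positive distance from $A$. So the new map misses $A$ when $g$ is close to $\tilde f$.

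(iv) A loop in $Y\setminus A$ bounds a disk in $Y$. Perturb the disk off $A$. The new boundary is homotopic to the old one in $Y\setminus A$. The same argument for paths gives connectedness.
\end{proof}

\begin{lemma}[Klee's Trick]\label{lem:klee}
Let $A\subset\R^N$ be compact, of topological dimension at most $N-3$. If $A$ meets every line parallel to some fixed vector at most once, then $A$ is negligible.
\end{lemma}

\begin{proof}
In suitable linear coordinates, $A$ is the graph of a continuous function on a compact subset of $\R^{N-1}$. Extend this function to $\R^{N-1}$ and subtract it from the last coordinate. After this homeomorphism, $A\subset\R^{N-1}\times\{0\}$. Since $\dim A\leq(N-1)-2$, the set $A$ is nowhere dense in $\R^{N-1}$ and separates no open ball of $\R^{N-1}$ \cite[Chapter IV]{HW41}. By subdividing finely, we see that any map of a compact $1$-manifold into $\R^{N-1}$ can be approximated by maps that miss $A$.

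Now let $f=(f',f_N):\D^2\to\R^{N-1}\times\R$. Perturb $f_N$ to a smooth function whose zero set $Z$ is a compact $1$-manifold. Perturb $f'|_Z$ off $A$, and extend this small perturbation to $\D^2$. The resulting map misses $A$.
\end{proof}

\subsection{The Graph Lemma}
By Lemma \ref{lem:basic}(ii), we may replace $\Lambda$ by its preimage in $G/B$. This does not change $c$. Let $u\in I$ be the longest element of its coset $W_\Theta u$. The orbit $O_u=P_\Theta uB/B$ has closure $X_u$. Put
\[ \Lambda_u=\bigcup_{x\in\partial\Gamma}O_u(\xi(x)). \]
Each $\Lambda_u$ is $\sigma$-compact, and the preimage of $\Lambda$ is the union of these finitely many sets.

\begin{lemma}[Graph Lemma]\label{lem:graph}
Suppose that $us>u$ and that $us$ is slim, for some $s\in\Delta$. Then $\pi_s$ is injective on $\Lambda_u$. If also $c\geq4$, then $\Lambda_u$ is a countable union of compact negligible sets.
\end{lemma}

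\begin{proof}
Since $us>u$, we have $X_{us}=\pi_s^{-1}(\pi_s(X_u))$. In particular, $X_{us}$ is $P_\Theta$-invariant. Let $a\in O_u(\xi(x))$ and $a'\in O_u(\xi(y))$ satisfy $\pi_s(a)=\pi_s(a')$. Then $a$ lies in both $X_{us}(\xi(x))$ and $X_{us}(\xi(y))$. By transversality and \eqref{eq:slim}, we must have $x=y$.

Translating by $G$, we may now assume that $\xi(x)=P_\Theta$ and $a=uB$. The other points of the fiber of $\pi_s$ through $a$ form the set $uBsB/B$. This lies in $BusB/B$ because $us>u$. As $u$ is longest in $W_\Theta u$, the element $us$ is not in this coset. So these points are not in $O_u$, and $a'=a$.

Finally, cover $\Lambda_u$ by countably many compact subsets, each contained in a chart in which $\pi_s$ is a coordinate projection. Each of them has codimension at least $c-1\geq3$ by Lemma \ref{lem:bundle}. Each meets a line in a fiber of $\pi_s$ at most once. Lemmas \ref{lem:klee} and \ref{lem:basic}(iii) complete the proof.
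\end{proof}

\begin{corollary}\label{cor:generic}
If $c\geq4$ and $I$ contains no extremal element, then $\Lambda$ is negligible.
\end{corollary}

\begin{proof}
Every $u\in I$ is slim, since $w_0u\leq u$ would give $w_0u\in I$. So the Graph Lemma applies to each $\Lambda_u$, and we conclude by Lemma \ref{lem:basic}(i).
\end{proof}

The next lemma locates the extremal elements. We call $s\in\Delta$ an \emph{ascent} of $u$ if $us>u$.

\begin{lemma}[Extremal Elements]\label{lem:extremal}
An extremal element $u$ has exactly one ascent $s$. Thus $X_u$ is the preimage of a Schubert variety in the Grassmannian $G/P_{\{s\}}$. If $W=S_n$, then
\[ \ell(w_0)-\ell(u)\leq n^2/8+n-1. \]
\end{lemma}

\begin{proof}
By Deodhar's criterion \cite[\S2.6]{BB05}, $v\leq u$ if and only if $vW_{\{t\}}\leq uW_{\{t\}}$ for all $t\in\Delta$. Suppose that $u$ has distinct ascents $s$ and $s'$. Neither $us$ nor $us'$ is slim. For each $t$, the coset $uW_{\{t\}}$ contains $us$ or $us'$, so $w_0uW_{\{t\}}\leq uW_{\{t\}}$. Hence $u$ is not slim, a contradiction. Since $w_0$ is not slim, $u$ has at least one ascent.

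Now let $W=S_n$, and let the ascent be $s=(k,k+1)$. The Schubert cell of $v$ in $\Gr_k(\R^n)$ has dimension
\[ d(v)=v(1)+\dots+v(k)-\tbinom{k+1}2, \]
and $\ell(w_0)-\ell(u)=k(n-k)-d(u)$. Since $w_0us\leq us$, we have $k(n-k)-d(us)\leq d(us)$. Also $d(us)\leq d(u)+n-1$. Therefore $\ell(w_0)-\ell(u)\leq\frac12k(n-k)+n-1$.
\end{proof}

\subsection{The Guichard-Wienhard Ideals}
For the remaining cells, a line can meet the limit set more than once. We shall see that the intersection points are ordered by their parameters in $\partial\Gamma$. The following lemma lets us use this order to change coordinates.

\begin{lemma}[Straightening]\label{lem:straighten}
Let $A$ be a compact subset of the interior of a cube $Q\subset\R^{N-1}\times\R$. Let $\sigma:A\to\R$ be continuous, with $\sigma(z,t)<\sigma(z,t')$ whenever both points lie in $A$ and $t<t'$. Then $\sigma$ has a continuous extension $\tilde\sigma:Q\to\R$ such that $(z,t)\mapsto(z,\tilde\sigma(z,t))$ is an open embedding of the interior of $Q$.
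\end{lemma}

\begin{proof}
Order $Q$ by declaring $(z,t)\leq(z',t')$ when $z=z'$ and $t\leq t'$. We use Nachbin's extension theorem \cite[Chapter I]{Nac65}: in a compact Hausdorff space with a closed partial order, a continuous order-preserving real function on a closed subset extends to such a function on the whole space.

Let $C=1+\max|\sigma|$, and take points $p<p'$ of $Q$. The line through them meets $A$ in a compact set on which $\sigma$ is strictly increasing. So $\sigma$ extends to an order-preserving function $A\cup\{p,p'\}\to[-C,C]$ with $\sigma(p)<\sigma(p')$. Nachbin's theorem, followed by truncation, extends this function to $Q$ with values in $[-C,C]$. The strict inequality persists for all pairs near $(p,p')$.

The space of pairs is second countable. Hence there is a sequence $\sigma_1,\sigma_2,\dots$ of such extensions with the property that each pair $p<p'$ is strictly separated by one of them. The function $\tilde\sigma=\sum_i2^{-i}\sigma_i$ extends $\sigma$ and is strictly increasing in $t$. The stated map is then injective, and it is open by invariance of domain.
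\end{proof}

\begin{proposition}[Incidence Sets]\label{prop:incidence}
Let $n\geq5$, and let $x\mapsto(\ell_x,H_x)$ be a continuous map from a circle to $\lh$, with $\ell_y\not\subset H_x$ for $x\neq y$. For each $1\leq k\leq n-1$, the set
\[ K_k=\{V\in\Gr_k(\R^n)\mid\ell_x\subseteq V\subseteq H_x\text{ for some }x\} \]
is compact and negligible.
\end{proposition}

\begin{proof}
The parameter $x$ is determined by $V\in K_k$. As in Lemma \ref{lem:bundle}, $K_k$ is a bundle over the circle with fiber $\Gr_{k-1}(\R^{n-2})$. It is compact, of codimension $n-2\geq3$. It suffices to show that each $V_0\in K_k$ has a compact negligible neighborhood in $K_k$.
\smallskip

\textbf{Step 1: Coordinates.} Identify an arc around the parameter of $V_0$ with an interval $J$ around $0$. Write $\R^n=V_0\oplus U$, and use graphs of linear maps to regard $\Hom(V_0,U)$ as a chart of $\Gr_k(\R^n)$. For $s\in J$, choose continuously a generator $(a_s,b_s)\in V_0\oplus U$ of $\ell_s$ and a functional $(\alpha_s,\beta_s)\in V_0^*\oplus U^*$ with kernel $H_s$. Then $a_0\neq0$ and $\beta_0\neq0$. After shrinking $J$, the same holds for all $s\in J$.

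The points of $K_k$ in this chart with parameter $s$ form the affine subspace
\[ A_s=\{L\mid La_s=b_s,\ \beta_sL=-\alpha_s\}. \]
It is parallel to $D_s=\{L\mid La_s=0,\ \beta_sL=0\}$, which has codimension $n-1$ and varies continuously with $s$.
\smallskip

\textbf{Step 2: Monotonicity.} Put $h(s,t)=\alpha_sa_t+\beta_sb_t$. By hypothesis, $h(s,t)\neq0$ for $s\neq t$. So $h$ has a constant sign on the connected set $\{s<t\}$. For $L\in A_s$ and $L'\in A_t$, substitution gives
\begin{equation}\label{eq:key}
h(s,t)=\beta_s(L'-L)a_t .
\end{equation}
Choose $E\in\Hom(V_0,U)$ so that $\beta_0Ea_0$ is nonzero and has this sign. Then $E\notin D_0$. Choose also $E'\notin D_0+\R E$. Shrink $J$ so that, for all $s,t\in J$, the number $\beta_sEa_t$ has the same sign as $\beta_0Ea_0$, and $E,E'$ are linearly independent modulo $D_s$.

Suppose that $L\in A_s$ and $L+\lambda E\in A_t$. If $s<t$, then \eqref{eq:key} gives $\lambda>0$. Exchanging the two points, $t<s$ gives $\lambda<0$. If $s=t$, then $\lambda=0$. Thus the parameter is strictly increasing along each line in the direction $E$.
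\smallskip

\textbf{Step 3: Straightening.} Let $A$ be a compact neighborhood of $V_0$ in $K_k$ that lies in our chart and has parameters in $J$. Let $\sigma:A\to J$ be the parameter, and let a bar denote reduction modulo $\R E$. By Step 2 and Lemma \ref{lem:straighten}, there is a topological chart around $A$ that sends each $L\in A$ to $(\bar L,\sigma(L))$.

Suppose that two points in the image of $A$ differ by $\lambda(\bar E',0)$. They have the same parameter $s$, so $\lambda E'\in D_s+\R E$, and $\lambda=0$. By Lemmas \ref{lem:klee} and \ref{lem:basic}(iii), $A$ is negligible.
\end{proof}

\begin{corollary}\label{cor:GW}
For $n\geq5$, the sets $\Lambda$ in \eqref{eq:LH} and \eqref{eq:Full} are negligible.
\end{corollary}

\begin{proof}
Form the sets $K_k$ with $(\ell_x,H_x)=(\xi^1(x),\xi^{n-1}(x))$. The set \eqref{eq:Full} is the union of their preimages in $\Flag(\R^n)$, so it is negligible.

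For \eqref{eq:LH}, we have $I=\{u\mid u(1)<u(n)\}$ and $c=n-1\geq4$. We claim that an extremal $u\in I$ satisfies $u(1)=1$ or $u(n)=n$. Write $s_k=(k,k+1)$. For $2\leq k\leq n-2$, the element $us_k$ lies in $I$ and is slim. So $s_k$ is not an ascent, and $u(2)>\dots>u(n-1)$.

Recall that $v'\leq v$ implies $v'(1)\leq v(1)$ and $v'(n)\geq v(n)$. Hence $v$ is slim if $v(1)\leq n/2$ or $v(n)\geq n/2+1$. If $u(1)\leq n/2$, then $us_{n-1}$ is slim, so $s_{n-1}$ is not an ascent. Then $u(2)>\dots>u(n)>u(1)$, and $u(1)=1$. Otherwise $u(n)>n/2+1$. Then $us_1$ is slim, so $u(n)>u(1)>\dots>u(n-1)$, and $u(n)=n$. This proves the claim.

Thus, for extremal $u$, the set $\Lambda_u$ lies in the preimage of $K_1$ or of $K_{n-1}$. The Graph Lemma handles all other $u$, and Lemma \ref{lem:basic} finishes the proof.
\end{proof}

\section{Fibering the Quotient}\label{sec:fibering}

In this section, we pass from simple connectivity to a fibration. All manifolds are smooth.

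\subsection{Results from Surgery Theory}
A homotopy equivalence $f:V\to Y$ is \emph{split} along a two-sided hypersurface $Z\subset Y$ if it is transverse to $Z$ and restricts to homotopy equivalences over $Z$ and over $Y$ cut along $Z$. A subgroup $H$ is \emph{square-root closed} if $g^2\in H$ implies $g\in H$. We use the following case of Cappell's theorem, in its relative form.

\begin{theorem}[Splitting {\cite{Cap76}}]\label{thm:cappell}
Let $(Y,\partial Y)$ be a connected finite Poincar\'e pair of dimension at least six. Let $(Z,\partial Z)$ be a connected, two-sided, non-separating Poincar\'e subpair of codimension one. Suppose that $\pi_1Z\to\pi_1Y$ is injective with square-root closed image, and that $\Wh(\pi_1Y)=0$. Let $V$ be a compact manifold and $(V,\partial V)\to(Y,\partial Y)$ a homotopy equivalence whose restriction to the boundary is split along $\partial Z$. Then it is homotopic, relative to $\partial V$, to one that is split along $Z$.
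\end{theorem}

The Whitehead groups of free groups and surface groups vanish \cite{Wald78}.

\begin{theorem}[Fibering over a Circle {\cite{BL66}}]\label{thm:BL}
Let $V$ be a compact connected manifold of dimension at least six whose homotopy groups are finitely generated. Let $p:V\to\sphere^1$ induce an isomorphism on $\pi_1$ and restrict to a smooth bundle projection on $\partial V$. Then $p$ is homotopic, relative to $\partial V$, to a smooth bundle projection.
\end{theorem}

By Serre's theorem, the condition on homotopy groups holds when the universal cover of $V$ has finitely generated homology.

\begin{theorem}[Pseudo-isotopy {\cite{Cer70}}]\label{thm:cerf}
Let $F$ be a closed simply connected manifold of dimension at least five. Consider the smooth functions $F\times[0,1]\to[0,1]$ that have no critical points and agree with the projection near the boundary. The space of these functions is connected.
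\end{theorem}

Finally, we recall from \cite{Got79} that the total space of a fibration of finitely dominated spaces satisfies Poincar\'e duality if and only if the base and fiber do. A fibration with Poincar\'e fiber over a compact manifold with boundary gives a Poincar\'e pair.

\subsection{Fibering over a Surface}

\begin{theorem}[Fibration Criterion]\label{thm:surgery}
Let $V$ be a closed connected manifold of dimension $m\geq7$, and let $p:V\to S$ induce an isomorphism on $\pi_1$. If the universal cover of $V$ has finitely generated homology, then $p$ is homotopic to a smooth bundle projection.
\end{theorem}

\begin{proof}
We prove a relative statement. Let $\Sigma$ be $S$, or a compact connected orientable surface with non-empty boundary. Let $V$ be a compact $m$-manifold. Call a map $p:V\to\Sigma$ with $p^{-1}(\partial\Sigma)=\partial V$ \emph{admissible} if:
\begin{itemize}
\item its homotopy fiber $\Phi$ is simply connected and has finitely generated homology;
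\item $p|_{\partial V}$ is a smooth bundle projection onto $\partial\Sigma$, and each of its fibers maps to $\Phi$ by a homotopy equivalence.
\end{itemize}
The map in the theorem is admissible, with $\Phi$ the universal cover of $V$. We show that every admissible map is homotopic, relative to $\partial V$, to a smooth bundle projection. Throughout, maps are taken to be products on collars, and corners of $V$ are introduced or smoothed together with those of $\Sigma$.
\smallskip

\textbf{Step 1: The disk.} Let $\Sigma=[0,1]^2$, and let $F$ be a fiber over the boundary. Trivialize $p|_{\partial V}$ over the bottom and the two vertical sides. Then $V$ is a simply connected $h$-cobordism from $F\times[0,1]$ to the preimage of the top side, trivialized along its lateral boundary. By the $h$-cobordism theorem \cite{Sma62}, the trivialization extends to a diffeomorphism $V\cong F\times[0,1]^2$.

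Over the top side we now have two functions $F\times[0,1]\to[0,1]$ without critical points: the coordinate projection and $p$. They agree near the boundary. Theorem \ref{thm:cerf} joins them by a smooth path $f_t$ of such functions, which we take to be constant near its ends. Use the submersion $(y,t)\mapsto(f_t(y),t)$ on a collar of the top side, and the projection elsewhere. We obtain a submersion that extends $p|_{\partial V}$. It is a bundle projection by Ehresmann's theorem, and it is homotopic to $p$ relative to $\partial V$ since the disk is convex.
\smallskip

\textbf{Step 2: Splitting.} Suppose that $\Sigma$ is not a disk. If $\Sigma=S$, let $\beta$ be a non-separating simple closed curve. Otherwise, let $\beta$ be a non-separating properly embedded arc. Factor $p$ as a homotopy equivalence $f:V\to Y$ followed by a fibration $q:Y\to\Sigma$ with fiber $\Phi$.

The space $\Phi$ has the homotopy type of a finite complex. It satisfies Poincar\'e duality: by \cite{Got79} if $\Sigma=S$, and because it is equivalent to a closed manifold otherwise. So, up to homotopy, $(Y,q^{-1}(\partial\Sigma))$ is a finite Poincar\'e pair, and $Z=q^{-1}(\beta)$ is a two-sided Poincar\'e subpair. On the boundary, $f$ is a fiber homotopy equivalence, and hence split.

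We have $\pi_1Y=\pi_1\Sigma$ and $\pi_1Z=\pi_1\beta$. This subgroup is square-root closed. Indeed, it is trivial for an arc, and it is a maximal cyclic subgroup of $\Gamma$ for a closed curve. By Theorem \ref{thm:cappell}, we may assume that $f$ is split along $Z$. Replace $p$ by $qf$, and put $V_\beta=p^{-1}(\beta)$.
\smallskip

\textbf{Step 3: Induction.} The manifold $V_\beta$ has dimension $m-1\geq6$, and $V_\beta\to\beta$ has homotopy fiber $\Phi$. If $\beta$ is closed, Theorem \ref{thm:BL} applies. If $\beta$ is an arc, $V_\beta$ is a simply connected $h$-cobordism between its two ends, and so is a product. In both cases, a homotopy makes $p|_{V_\beta}$ a smooth bundle projection onto $\beta$.

Cut $V$ along $V_\beta$ and $\Sigma$ along $\beta$. Because $f$ is split, the resulting map still has homotopy fiber $\Phi$ and is admissible. The first cut creates boundary, and each later cut raises $\chi(\Sigma)$ by one, so we reach a disk after finitely many cuts. We apply Step 1 and reglue.
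\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Corollaries \ref{cor:generic} and \ref{cor:GW}, the set $\Lambda$ is negligible. By Lemma \ref{lem:basic}(ii) and (iv), $\hat\Omega$ is connected and simply connected. Suppose that the action lifts; see Lemma \ref{lem:lift}. Then $\hat M$ is a closed manifold with fundamental group $\Gamma$ and universal cover $\hat\Omega$. Its dimension $N$ is at least seven. In Theorem \ref{thm:A}, this holds because $n\geq5$.

Since $\hat\Lambda$ is a compact neighborhood retract, duality gives
\begin{equation}\label{eq:alex}
H_j(\hat X,\hat\Omega)\cong H^{N-j}(\hat\Lambda),
\end{equation}
and these groups are finitely generated. Hence so is $H_*(\hat\Omega)$. Apply Theorem \ref{thm:surgery} to a classifying map $\hat M\to S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For $u\in I$ and $n\geq10$, we have
\[ \ell(w_0)-\ell(u)\geq n(n-1)/4>n^2/8+n-1. \]
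So $I$ contains no extremal element by Lemma \ref{lem:extremal}, and $c\geq\binom n2$. Apply Theorem \ref{thm:B} with $\hat X=X$.
\end{proof}

Such ideals exist for every $n$. One takes all elements of length less than $\frac12\binom n2$, together with one element from each pair $\{u,w_0u\}$ of length exactly $\frac12\binom n2$.

\section{Topology of the Fiber}\label{sec:fiber}

We first prove Theorem \ref{thm:D}, except for part (ii). We then turn to the homology of arbitrary domains.

\subsection{The Open Book}
Assume that we are in the situation of Theorem \ref{thm:A} or \ref{thm:B}. A fibration $\hat M\to S$ with connected fiber $F$ is surjective on $\pi_1$. It is then bijective on $\pi_1$, as $\Gamma$ is Hopfian. So $F$ is simply connected, and pulling back to $\tilde S$ gives $\hat\Omega\cong F\times\R^2$.

\begin{lemma}[Uniqueness of the Fiber]
Let $F$ and $F'$ be closed simply connected manifolds of dimension at least five. If $F\times\R^2\cong F'\times\R^2$, then $F\cong F'$.
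\end{lemma}

\begin{proof}
Choose four nested compact domains, alternately of the form $F\times\D^2$ and $F'\times\D^2$ with round disks. Of the three cobordisms between consecutive boundaries, the first two compose to a product, and so do the last two. The middle one is therefore invertible, and hence an $h$-cobordism. As $\Wh(\Z)=0$, we get $F\times\sphere^1\cong F'\times\sphere^1$. Thus $F\times\R\cong F'\times\R$. The same argument now gives an $h$-cobordism from $F$ to $F'$, which is a product.
\end{proof}

\begin{proposition}[Open Book]\label{prop:book}
The manifold $\hat X$ has an open book decomposition with binding $F\times\{0\}$ and page $P$. There is a homotopy equivalence $\hat T\to P$ whose composition with $P\subset\hat X$ is homotopic to the inclusion.
\end{proposition}

\begin{proof}
Let $E_r$ be the complement in $\hat X$ of $F\times\{|z|<r\}$. These compact manifolds decrease to $\hat\Lambda$, and each inclusion $E_r\subset E_1$ with $r\geq1$ is a homotopy equivalence. For large $r$, Lemma \ref{lem:bundle} gives a retraction $\varrho:E_r\to\hat\Lambda$ that is homotopic, inside $E_1$, to the inclusion of $E_r$. So $\varrho$ has both a left and a right homotopy inverse. It follows that $\hat\Lambda\subset E_1$ is a homotopy equivalence.

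Since $c\geq4$, the space $\hat T$ is simply connected. Hence $\pi_1E_1\cong\Z$, and the universal cover of $E_1$ is homotopy equivalent to $\hat T$. Now $\hat X=E_1\cup(F\times\D^2)$ is simply connected. By van Kampen's theorem, the circle factor of $\partial E_1=F\times\sphere^1$ generates $\pi_1E_1$. The projection $\partial E_1\to\sphere^1$ therefore extends to a map $E_1\to\sphere^1$ that is an isomorphism on $\pi_1$.

By Theorem \ref{thm:BL}, we can take this extension to be a smooth bundle projection. This is the open book. Its fiber $P$ is a deformation retract of the universal cover of $E_1$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(i)]
The page $P$ is a simply connected thickening of $\hat T$ in the sense of Wall \cite{Wal66}, with simply connected boundary. Its dimension $N-1$ is at least six and at least $2\dim T+1$. In this range, a thickening is determined up to diffeomorphism by its stable tangent bundle \cite{Wal66}. The page has trivial normal bundle in $\hat X$. By Proposition \ref{prop:book}, its stable tangent bundle is therefore the restriction to $\hat T$ of that of $\hat X$. This is independent of $\rho$, and hence so is $F=\partial P$.
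\end{proof}

\subsection{Computation of Homology}
We now allow any $\Theta$-Anosov representation and any balanced ideal. All homology in this subsection has coefficients in $\Z_2$.

The classes $[w]=[\overline{C_w}]$ form a basis of $H_*(X)$. Those with $w\in\bar I$ form a basis of $H_*(T)$, and the others form a basis of $H_*(X,T)$. The one-dimensional Schubert varieties of $G/P_\Theta$ are the images $\sphere_s$ of the circles $Q_s/B$, for $s\in\Theta$ with $m_s=1$. They form a basis of $H_1(G/P_\Theta)$. The sum in \eqref{eq:nabla} runs over these $s$.

Let $\gamma$ be a loop in $G/P_\Theta$ based at $P_\Theta$. Lift it to a path $g_t$ in $G$ with $g_0=1$. Since $g_1\in P_\Theta$, we obtain a map of pairs
\[ (T\times[0,1],\,T\times\{0,1\})\longrightarrow(X,T),\qquad(a,t)\longmapsto g_ta. \]
It induces a homomorphism $\nabla_\gamma:H_j(T)\to H_{j+1}(X,T)$.

\begin{lemma}[Sweeping Schubert Classes]\label{lem:sweep}
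If $[\gamma]=\sum_sa_s[\sphere_s]$, then $\nabla_\gamma$ is given by \eqref{eq:nabla}.
\end{lemma}

\begin{proof}
By homotopy lifting, $\nabla_\gamma$ depends only on the based homotopy class of $\gamma$. For a concatenation, we have $\nabla_{\gamma\gamma'}=\nabla_\gamma+(g_1)_*\nabla_{\gamma'}$. Since $G$ is connected, $g_1$ acts trivially on $H_*(X)$, and hence on its quotient $H_*(X,T)$. Thus $\gamma\mapsto\nabla_\gamma$ is a homomorphism to a $\Z_2$-vector space, and it factors through $H_1(G/P_\Theta)$.

It remains to treat $\gamma=\sphere_s$. Choose $g_t\in Q_s$ so that $g_tB$ runs once around $Q_s/B$. Then $g_tC_v\subset C_v\cup C_{sv}$ for every $v$. Let $w\in\bar I$. If $sw\in\bar I$, then $g_t\overline{C_w}\subset T$ for all $t$, so $\nabla_\gamma[w]=0$.

If $sw\notin\bar I$, then $sw>w$, and multiplication gives a homeomorphism $BsB\times_BC_w\to C_{sw}$. So $C_w\times(0,1)$ maps homeomorphically onto $C_{sw}$. The rest of $\overline{C_w}\times[0,1]$ maps into cells of dimension at most $\dim C_w$. Hence $\nabla_\gamma[w]=[sw]$.
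\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Conjugate $\rho$ so that the limit curve is a loop $\gamma$ based at $P_\Theta$. By Lemma \ref{lem:bundle}, the map $(a,t)\mapsto g_ta$ identifies $H_{i+1}(\Lambda,T)$ with $H_i(T)$. By Lemma \ref{lem:sweep}, the exact sequence of the triple $(X,\Lambda,T)$ becomes
\[ H_{i-1}(T)\xrightarrow{\ \nabla\ }H_i(X,T)\longrightarrow H_i(X,\Lambda)\longrightarrow H_{i-2}(T)\xrightarrow{\ \nabla\ }H_{i-1}(X,T). \]
Since $I$ is balanced, \eqref{eq:dual} gives $\dim H_i(X,T)=t_{N-i}$. Therefore
\[ \dim H_i(X,\Lambda)=(t_{N-i}-r_{i-1})+(t_{i-2}-r_{i-2}). \]
By duality, this is $\dim H_{N-i}(\Omega)$. Put $i=N-j$.
\end{proof}

\section{Special Cases: Line-Hyperplane Structures}\label{sec:special}

In this section, $\rho:\Gamma\to\SL(n,\R)$ is Borel Anosov and $X=\lh$, so that $N=2n-3$. We compute upstairs in the Stiefel manifold, and then in $X$ itself.

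\subsection{The Lifted Fiber}

\begin{proof}[Proof of Theorem \ref{thm:D}(ii)]
Put $k=n-2$. The lifted thickening $\hat T_n=\hat T$ consists of the pairs $(u,v)$ of unit vectors for which the last nonzero coordinate of $u$ precedes the first nonzero coordinate of $v$. Give the $u$-sphere the antipodal cell structure determined by the last nonzero coordinate, and the $v$-sphere the one determined by the first. Then $\hat T_n$ is the $k$-skeleton of $\sphere^{n-1}\times\sphere^{n-1}$. So it is $(k-1)$-connected, and
\begin{equation}\label{eq:euler}
\chi(\hat T_n)=4\sum_{j=0}^{n-2}(-1)^j(j+1)=1+(-1)^n(2n-1).
\end{equation}
Thus $\hat T$ is homotopy equivalent to a wedge of $2n-1$ spheres of dimension $k$.

The page $P$ has dimension $2k\geq6$, and both $P$ and $\partial P$ are simply connected. Such a manifold has a handle decomposition with the least number of handles allowed by its homology \cite{Sma62}. This gives the stated decomposition. The Stiefel manifold is a regular level set in $\R^{2n}$, so it is stably parallelizable. Hence so is $P$. Since $P$ is connected with non-empty boundary, it is parallelizable.

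We compute the Betti number with rational coefficients. As $H_{k-1}(\hat X)=0$, the sequence of the pair $(\hat X,\hat\Omega)$ and \eqref{eq:alex} show that $H_{k-1}(F)$ is the cokernel of the restriction
\[ H^{k+1}(\hat X)\longrightarrow H^{k+1}(\hat\Lambda). \]
This restriction vanishes. Indeed, $\pi_1\Flag(\R^n)$ is finite, so some multiple of the loop $\xi$ lifts to a null-homotopic loop in $\SL(n,\R)$. The corresponding finite cover of $\hat\Lambda$ is $\hat T\times\sphere^1$, and its map to $\hat X$ factors up to homotopy through the $k$-dimensional complex $\hat T$. Finite covers are injective on rational cohomology, which proves the vanishing.

The monodromy of $\hat\Lambda\to\partial\Gamma$ is an element of $B$. Up to isotopy it is a diagonal matrix $\varepsilon$ with entries $\pm1$, whose $i$-th entry is $-1$ exactly when $\xi^i/\xi^{i-1}$ is non-orientable. Since $\det\varepsilon=1$, the number $\nu$ is even. By the Wang sequence, $b_{k-1}(F)=\dim H^{k+1}(\hat\Lambda)$ is the dimension of the fixed space of the involution $\varepsilon$ on $H^k(\hat T)$.

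The fixed set of $\varepsilon$ in $\hat T_n$ is $\hat T_{n-\nu}$. Formula \eqref{eq:euler} remains true for the empty sets $\hat T_0$ and $\hat T_1$. The Lefschetz number of an involution is the Euler characteristic of its fixed set. So the trace of $\varepsilon$ on $H^k(\hat T)$ is $2(n-\nu)-1$. The fixed space therefore has dimension
\[ \tfrac12\big((2n-1)+2(n-\nu)-1\big)=2n-1-\nu.\qedhere \]
\end{proof}

\subsection{The Domain Downstairs}
The coefficient of the Schubert circle of $s_k=(k,k+1)$ is $a_k=\langle w_1(\xi^k),[\partial\Gamma]\rangle$. The cells of $X$ are indexed by the pairs $(i,j)=(u(1),u(n))$. The cell $(i,j)$ lies in $T$ when $i<j$, and then has dimension $(i-1)+(n-j)$. So $t_d=d+1$ for $0\leq d\leq n-2$.

For $i<j$, the cell $s_k(i,j)$ lies outside $T$ only if $(i,j)=(k,k+1)$. Thus $\nabla(k,k+1)=a_k\,(k+1,k)$, and $\nabla$ vanishes on all other cells. Theorem \ref{thm:E} now gives the following.

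\begin{corollary}[Homology of the Line-Hyperplane Domain]
Let $n\geq3$, and let $r$ be the number of non-orientable bundles among $\xi^1,\dots,\xi^{n-1}$. The mod $2$ Betti numbers of $\Omega\subset\lh$ vanish above degree $2n-5$ and satisfy
\[ b_j=b_{2n-5-j}=j+1\quad(0\leq j\leq n-4),\qquad b_{n-3}=b_{n-2}=2n-3-r. \]
\end{corollary}

For a Hitchin representation, the limit curve is homotopic to the osculating flag curve of the rational normal curve. Hence $a_k=k(n-k)\bmod2$, so $r=0$ for odd $n$ and $r=n/2$ for even $n$. In this case $M$ itself fibers \cite{AMTW25,Dav25}, and its fiber is homotopy equivalent to $\Omega$. The corollary thus gives the mod $2$ homology of the fiber downstairs, whose four-fold cover is studied in \cite{ET26}.

The case $n=3$ can be checked against known results. For Hitchin representations we find $b_0=b_1=3$, matching the three circles in \cite{ET26}. For Barbot's reducible representations \cite{Bar10} we have $r=2$, and we find $b_0=b_1=1$, the homology of a single circle.

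\begin{thebibliography}{AMTW25}\small
\bibitem[ADL24]{ADL24} D.~Alessandrini, C.~Davalo, Q.~Li, \emph{Projective structures with (quasi-)Hitchin holonomy}, J. Lond. Math. Soc. 110 (2024).
\bibitem[AMTW25]{AMTW25} D.~Alessandrini, S.~Maloni, N.~Tholozan, A.~Wienhard, \emph{Fiber bundles associated with Anosov representations}, Forum Math. Sigma 13 (2025), e57.
\bibitem[Bar10]{Bar10} T.~Barbot, \emph{Three-dimensional Anosov flag manifolds}, Geom. Topol. 14 (2010).
\bibitem[BB05]{BB05} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem[BL66]{BL66} W.~Browder, J.~Levine, \emph{Fibering manifolds over a circle}, Comment. Math. Helv. 40 (1966), 153--160.
\bibitem[Cap76]{Cap76} S.~Cappell, \emph{A splitting theorem for manifolds}, Invent. Math. 33 (1976), 69--170.
\bibitem[Cer70]{Cer70} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970).
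\bibitem[CTT19]{CTT19} B.~Collier, N.~Tholozan, J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $\SO_0(2,n)$}, Duke Math. J. 168 (2019).
\bibitem[Dav25]{Dav25} C.~Davalo, \emph{Nearly geodesic immersions and domains of discontinuity}, Geom. Topol. 29 (2025); arXiv:2303.11260.
\bibitem[DV09]{DV09} R.~Daverman, G.~Venema, \emph{Embeddings in manifolds}, Amer. Math. Soc., 2009.
\bibitem[DKV83]{DKV83} J.~Duistermaat, J.~Kolk, V.~Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. 49 (1983).
\bibitem[DS20]{DS20} D.~Dumas, A.~Sanders, \emph{Geometry of compact complex manifolds associated to generalized quasi-Fuchsian representations}, Geom. Topol. 24 (2020).
\bibitem[ET26]{ET26} P.~Evans, A.~Tamburelli, \emph{On line-hyperplane structures for Hitchin representations}, arXiv preprint, September 2026.
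\bibitem[FLS18]{FLS18} F.~T.~Farrell, W.~L\"uck, W.~Steimle, \emph{Approximately fibering a manifold over an aspherical one}, Math. Ann. 370 (2018); arXiv:1603.07934.
\bibitem[Got79]{Got79} D.~Gottlieb, \emph{Poincar\'e duality and fibrations}, Proc. Amer. Math. Soc. 76 (1979).
\bibitem[GLT88]{GLT88} M.~Gromov, H.~B.~Lawson, W.~Thurston, \emph{Hyperbolic 4-manifolds and conformally flat 3-manifolds}, Publ. Math. IH\'ES 68 (1988).
\bibitem[GW12]{GW12} O.~Guichard, A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012), 357--438.
\bibitem[HPSW20]{HPSW20} Z.~Hamaker, O.~Pechenik, D.~Speyer, A.~Weigandt, \emph{Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley}, Algebr. Comb. 3 (2020).
\bibitem[Har26]{Har26} M.~Hart, \emph{Topology of domains of discontinuity for Anosov representations via circle actions}, arXiv:2601.07705.
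\bibitem[HW41]{HW41} W.~Hurewicz, H.~Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1941.
\bibitem[KLP18]{KLP18} M.~Kapovich, B.~Leeb, J.~Porti, \emph{Dynamics on flag manifolds: domains of proper discontinuity and cocompactness}, Geom. Topol. 22 (2018).
\bibitem[Kle55]{Kle55} V.~Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. 78 (1955).
\bibitem[Nac65]{Nac65} L.~Nachbin, \emph{Topology and order}, Van Nostrand, 1965.
\bibitem[QS25]{QS25} L.~Qin, Y.~Su, \emph{Self-covering, finiteness, commutativity, and fibering over tori}, arXiv:2510.24032.
\bibitem[Sma62]{Sma62} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. 84 (1962).
\bibitem[Wald78]{Wald78} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978).
\bibitem[Wal66]{Wal66} C.~T.~C.~Wall, \emph{Classification problems in differential topology IV: Thickenings}, Topology 5 (1966).
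\bibitem[Wie18]{Wie18} A.~Wienhard, \emph{An invitation to higher Teichm\"uller theory}, Proc. ICM 2018; arXiv:1803.06870.
\bibitem[Wig98]{Wig98} M.~Wiggerman, \emph{The fundamental group of a real flag manifold}, Indag. Math. 9 (1998).
\bibitem[YZ26]{YZ26} Z.~Yao, J.~Zhang, \emph{Non-Hitchin Borel Anosov representations from surface groups to $\SL_{3k}\R$}, arXiv:2609.12809.
\end{thebibliography}
\end{document}
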